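\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathtools,dsfont}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\1}{\mathds{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kcl}{K_{\mathrm{cl}}}
\newcommand{\KF}{K_{\mathrm{F}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\title[The Lieb--Thirring constant without the Pauli principle]{The Lieb--Thirring constant for wave functions vanishing on the diagonal set}
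\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Larson, Lundholm and Nam proved that for $2s>d$ the Lieb--Thirring inequality for $(-\Delta)^s$ holds, with a non-explicit constant, for all wave functions vanishing on the diagonal set. We show that in each dimension the optimal constant is comparable to $1-d/(2s)$ times the semiclassical one, uniformly in $s$, and we find its exact leading term as $2s\downarrow d$. For $s\ge d$ we prove the inequality with the same explicit constant that Carvalho Corso and Ried obtained for fermions. All three results extend to $k$-particle diagonals.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The kinetic energy and the one-body density of a normalized wave function $\Psi\in L^2((\R^d)^N)$ are
$$
\cE[\Psi]:=\Bigl\langle\Psi,\sum_{i=1}^N(-\Delta_{x_i})^s\Psi\Bigr\rangle,\qquad
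\varrho_\Psi(x):=\sum_{i=1}^N\int|\Psi(x_1,\dots,x_i=x,\dots,x_N)|^2\prod_{j\ne i}dx_j .
$$
For anti-symmetric $\Psi$, Lieb and Thirring \cite{LT} ($s=1$) and Daubechies \cite{Dau} (general $s$) proved
\begin{equation}\label{eq:LT}
\cE[\Psi]\ge K\int_{\R^d}\varrho_\Psi^{1+2s/d}
\end{equation}
with $K>0$ independent of $N$. Let $\KF=\KF(d,s)$ be the optimal fermionic constant. Throughout the paper,
$$
a:=\frac{2s}{d},\qquad \theta:=\frac1{1+a},\qquad \alpha:=1-\theta,\qquad \kappa:=\frac{(2\pi)^d}{|B_1|},
$$
where $B_1$ is the unit ball of $\R^d$. The free Fermi gas gives $\KF\le\Kcl:=\theta\kappa^a$. In the other direction, Frank, Hundertmark, Jex and Nam \cite{FHJN} refined Rumin's momentum decomposition \cite{Rum} and arrived at a variational problem, which was solved by Carvalho Corso and Ried \cite{CR}. In the closed form of \cite[Corollary~1.8]{CC} the outcome is
\begin{equation}\label{eq:Kstar}
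\KF\ge K_*:=R(\theta)^{-a}\Kcl,\qquad
R(\theta):=\frac{\pi\theta^{1/\alpha}}{\alpha\sin\pi\theta}\exp\Bigl(-\frac2\alpha\int_0^\theta\log(2\sin\pi y)\,dy\Bigr).
\end{equation}
For $s\neq1$ we know of no better bound in the literature. For $d=s=1$, Read and Schulz \cite{RS} recently proved $\KF=\pi^2/4$.

These results rely on the Pauli bound $0\le\gamma\le1$ for the one-body density matrix. The local method of Lundholm and Solovej \cite{LS} does not need it, and it yields \eqref{eq:LT} for particles without symmetry once a repulsive potential is added to $\cE$ \cite{LPS,LNP}. The resulting constants were studied in \cite{KN,DN}, in particular at strong coupling. Larson, Lundholm and Nam \cite{LLN} showed that for $2s>d$, and only then, neither anti-symmetry nor a potential is needed: it suffices that $\Psi$ vanishes whenever two particles coincide. Their constant comes from a compactness argument, which gives no information on its size. We therefore ask the following

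\smallskip\noindent
{\bf Question:} How much of the constant in \eqref{eq:LT} is lost when anti-symmetry is weakened to vanishing on the diagonal set?
\smallskip

We will see that for $s\ge d$ at most an absolute factor is lost, and that nothing is lost in the bound \eqref{eq:Kstar}. As $2s\downarrow d$, on the other hand, the optimal constant tends to zero linearly, with a slope that we compute.

\section{Main results}

For $k\ge2$ let $\triangle_k\subset(\R^d)^N$ be the set of configurations in which some $k$ particles coincide. As in \cite{LLN}, let $\cH_k^{s,N}$ be the closure in $H^s(\R^{dN})$ of the functions in $C_c^\infty(\R^{dN})$ that vanish on $\triangle_k$. No symmetry is imposed. We denote by $K_k=K_k(d,s)$ the largest $K$ such that \eqref{eq:LT} holds for all $N$ and all normalized $\Psi\in\cH_k^{s,N}$. The main theorems of \cite{LLN} state that $K_k>0$ if $2s>d(k-1)$.

\begin{theorem}[The constant for wave functions vanishing on diagonals]\label{thm:main}
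Let $2s>d\ge1$.
\begin{enumerate}
\item[(i)] If $s\ge d$, then $K_2\ge K_*$. If $s<d$, then $K_2\ge\frac14(a-1)K_*$.
\item[(ii)] There are an absolute constant $c>0$ and a constant $C_d$ depending only on $d$ such that
$$
c\Bigl(1-\frac d{2s}\Bigr)\le\frac{K_2}{\Kcl}\le\min\Bigl\{1,\,C_d\Bigl(1-\frac d{2s}\Bigr)\Bigr\}.
$$
\item[(iii)] $\displaystyle\lim_{2s\downarrow d}\frac{K_2(d,s)}{2s-d}=\frac{(2\pi)^d}{|\Sph^{d-1}|}$.
\end{enumerate}
\end{theorem}

Some comments are in order.

1. By \eqref{eq:Kstar}, $K_*/\Kcl\sim4\pi^2e^{-3}/a$ as $a\to\infty$. Since $\KF\ge K_2$, part (ii) improves on \eqref{eq:Kstar} for large $s/d$ even for fermions.

2. By Young's inequality, \eqref{eq:LT} is equivalent to $\cE[\Psi]+\int V\varrho_\Psi\ge-L\int V_-^{1+d/(2s)}$ for all $V$, where $L/L_{\rm cl}=(\Kcl/K)^{1/a}$. The function $R$ is increasing, with $R(1/3)=1.4465\ldots$ and $R(1/2)=\pi/2$ (Appendix~\ref{app:R}). Hence for $s\ge d$ the optimal $L$ on $\cH_2^{s,N}$ satisfies
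$$
1\le L/L_{\rm cl}\le\min\{1.447,\ 1+Cd/s\}
$$
with $C$ absolute. In this form the semiclassical constant is asymptotically exact as $s/d\to\infty$.

3. By (iii) and \eqref{eq:Kstar}, the identity $K_2=\KF$ is false for $2s$ near $d$. It is true for $d=s=1$ by Girardeau's mapping \cite{Gir}, so in that case \cite{RS} gives more than (i). It is also true for $d=1$, $s=2$ (Appendix~\ref{app:1D}). We do not determine the exact value of $K_2$ at any other $(d,s)$, nor whether $K_2=\KF$ for all $s\ge d$. The linear law in (iii) is a rigorous analogue of the first term of the formal $\epsilon$-expansion for the dilute Bose gas; see \cite{Sac}.

4. Part (i) is the integral of a pointwise inequality. In particular, if a smooth $\Psi$ is only assumed to vanish when two particles meet at a point of a measurable set $\Omega$, then the bound in (i) holds with $\int_\Omega\varrho_\Psi^{1+a}$ on the right side of \eqref{eq:LT}.

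\medskip

Theorem~\ref{thm:main} is the case $k=2$ of our next result. We set
$$
q:=k-1,\qquad s_c:=\frac{dq}2,\qquad \eps:=\frac s{s_c}-1,\qquad \zeta:=\min\{1,\eps\},\qquad
\xi:=\frac{(1-(1-\zeta)^\alpha)^{1+a}}{\zeta^a}.
$$
The condition $s>s_c$ is equivalent to $k\theta<1$. We have $\xi=1$ for $s\ge2s_c$, and always $\xi\ge\alpha^{1+a}\zeta\ge\zeta/4$. For $p=(p_1,\dots,p_q)\in\R^{dq}$ let
$$
\omega_s(p):=\sum_{i=1}^q|p_i|^{2s}+|p_1+\dots+p_q|^{2s},\qquad v_s:=\frac{|\{\omega_s\le1\}|}{(2\pi)^{dq}},\qquad v:=v_{s_c}.
$$
For $k=2$ this gives $v=1/(2\kappa)$.

\begin{theorem}[The constant for wave functions vanishing on $k$-diagonals]\label{thm:general}
Let $d\ge1$, $k\ge2$ and $s>s_c$.
\begin{enumerate}
\item[(i)] $K_k\ge\xi q^{-a}K_*$. In particular, $K_k\ge q^{-a}K_*$ for $s\ge d(k-1)$.
\item[(ii)] With positive constants depending only on their subscripts,
$$
c_k\Bigl(1-\frac{s_c}s\Bigr)\le\frac{K_k}{q^{-a}\Kcl}\le\min\Bigl\{1,\,C_{d,k}\Bigl(1-\frac{s_c}s\Bigr)\Bigr\}.
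$$
\item[(iii)] $\displaystyle\lim_{s\downarrow s_c}\frac{K_k(d,s)}{\eps}=\frac1{k!\,v}$.
\end{enumerate}
\end{theorem}

The factor $q^{-a}$ is the one familiar from fermions with $q$ spin states.

In Section~\ref{sec:strategy} we derive (i) from an exclusion principle at a single point. That principle is proved in Section~\ref{sec:reduction}: the energy of the one-point problem is convex in the particle number, so it is enough to understand $k$ particles. Section~\ref{sec:large} gives the lower bound in (ii) for large $s/d$, by means of a substitute for $\gamma\le1$. In Section~\ref{sec:critical} we prove (iii) and conclude.

We call $\Psi$ \emph{admissible} if it is normalized, belongs to $C_c^\infty(\R^{dN})$ and vanishes on $\triangle_k$. By Fatou's lemma it suffices to prove lower bounds for such $\Psi$.

\section{General strategy: a pointwise inequality}\label{sec:strategy}

Let $\st$ be the Fourier multiplier $|p|^d/\kappa$ on $L^2(\R^d)$. Then $(-\Delta)^s=\kappa^a\st^a$, and the kernel of $f(\st)$ equals $\int_0^\infty f$ on the diagonal. Introduce the probability densities
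$$
P_+(y):=\frac{\sin\pi\theta}{\cosh2\pi\theta y+\cos\pi\theta},\qquad
P_-(y):=\frac\theta\alpha\,\frac{\sin\pi\theta}{\cosh2\pi\theta y-\cos\pi\theta}
$$
on $\R$, and the kinetic energy density
$$
\tau_x[u]:=\int_\R|(\st^{a/2+iy}u)(x)|^2P_+(y)\,dy,\qquad\text{so that}\qquad\int_{\R^d}\tau_x[u]\,dx=\langle u,\st^au\rangle .
$$
The first lemma is the three lines estimate of \cite{CR,CC}, in the form that we need.

\begin{lemma}[Pointwise uncertainty]\label{lem:uncertainty}
If $u\in\cS(\R^d)$ and $\|u\|=1$, then $\tau_x[u]\ge\theta R(\theta)^{-a}|u(x)|^{2+2a}$.
\end{lemma}

\begin{proof}
Take $x=0$, and let $f(t)$ be the mean of $(2\pi)^{d/2}\widehat u$ over the sphere $|p|^d=\kappa t$, where $\widehat u$ is the unitary Fourier transform. The function $F(w):=(\st^wu)(0)=\int_0^\infty f(t)t^w\,dt$ is holomorphic and bounded on the strip $-1/2\le\operatorname{Re}w\le a/2$. By Plancherel's theorem, $\int|F(-\frac12+iy)|^2dy=2\pi\int|f|^2\le2\pi$. The harmonic measure at $0$ has densities $\alpha P_-$ and $\theta P_+$ on the two boundary lines. By subharmonicity and Jensen's inequality,
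\begin{align*}
\log|u(0)|^2&\le\alpha\int P_-\log|F(-\tfrac12+iy)|^2\,dy+\theta\int P_+\log|F(\tfrac a2+iy)|^2\,dy\\
&\le\alpha\Bigl(\log2\pi+\int P_-\log P_-\Bigr)+\theta\log\tau_0[u].
\end{align*}
The remaining integral is evaluated in \cite[Theorem~1.3 and Remark~1.4]{CC}. After rescaling the strip, that formula reads $2\pi\exp\int P_-\log P_-=\theta^{-1/a}R(\theta)$, and the claim follows.
\end{proof}

For a one-body quadratic form $\tau$, let $\tau[\Psi]$ denote the sum over $i$ of $\tau$ applied in the variable $x_i$ and integrated over the other variables. The next result transfers a one-body bound to any number of particles.

\begin{theorem}[Pointwise exclusion]\label{thm:point}
Let $s>s_c$. Let $\tau\ge0$ be a quadratic form, bounded on some Sobolev space $H^M(\R^d)$, with $\tau[u(\lambda\,\cdot)]=\lambda^{2s}\tau[u]$ for $\lambda>0$. Suppose that $\tau[u]\ge K|u(0)|^{2+2a}$ for some $K>0$ and all normalized $u\in\cS(\R^d)$. Then
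$$
\tau[\Psi]\ge\xi q^{-a}K\varrho_\Psi(0)^{1+a}
$$
for every normalized $\Psi\in\cS(\R^{dN})$ that vanishes whenever $k$ of its arguments equal $0$.
\end{theorem}

\begin{proof}[Conclusion of Theorem~\ref{thm:general}(i)]
Apply Theorem~\ref{thm:point} to $\tau_0$ and to the translates of an admissible $\Psi$. By Lemma~\ref{lem:uncertainty},
$\kappa^a\tau_x[\Psi]\ge\xi q^{-a}K_*\varrho_\Psi(x)^{1+a}$ for every $x$. Now integrate over $x$.
\end{proof}

\section{Reduction to $k$ particles}\label{sec:reduction}

The proof of Theorem~\ref{thm:point} uses two lemmas. The first concerns particles hopping on finitely many sites, one of which can hold at most $q$ particles.

\begin{lemma}[Convexity in the particle number]\label{lem:convex}
Let $m\ge1$, and let $h$ be a real symmetric matrix with non-positive off-diagonal entries in an orthonormal basis $e_0,\dots,e_m$. Let $\Pi_n$ project onto the span of those $e_{j_1}\otimes\dots\otimes e_{j_n}$ in which at most $q$ indices are $0$. Let $E_n$ be the lowest eigenvalue of $H_n:=\Pi_n\sum_{i=1}^nh_i\,\Pi_n$ on the range of $\Pi_n$, with $E_0=0$. Then $n\mapsto E_n$ is convex.
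\end{lemma}

\begin{proof}
We use the Lorentzian polynomials of Br\"and\'en and Huh \cite[Definition~2.6]{BH}. A homogeneous polynomial of degree $M\ge2$ with non-negative coefficients is Lorentzian if
\begin{itemize}
\item[(a)] whenever exponents $\mu,\nu$ occur in it and $\mu_i>\nu_i$, there is $j$ with $\mu_j<\nu_j$ such that the exponent obtained from $\mu$ by moving one unit from $i$ to $j$ occurs too;
\item[(b)] each of its partial derivatives of order $M-2$ is a quadratic form with at most one positive eigenvalue.
\end{itemize}
By \cite[Theorem~2.10]{BH}, if $f$ is Lorentzian and $A$ is a rectangular matrix with non-negative entries, then $z\mapsto f(Az)$ is Lorentzian.

Deleting all monomials of degree $>q$ in one variable $z_0$ also preserves this class. Indeed, the exchange in (a) produces a $z_0$-degree at most $\max\{\mu_0,\nu_0\}$. A form in (b) is either unchanged, or loses its non-negative term in $z_0^2$, or has $z_0$ set to zero, or becomes zero. None of these operations increases the number of positive eigenvalues.

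Identify a symmetric $n$-tensor with a homogeneous polynomial of degree $n$ in $z=(z_0,\dots,z_m)$. Then $\Pi_n$ is the above deletion, and $\exp(-\delta\sum_ih_i)$ is the substitution $z\mapsto e^{-\delta h}z$, whose matrix is non-negative for $\delta>0$. Start from the Lorentzian polynomial $(y+z_0+\dots+z_m)^M$, apply these two operations alternately with $\delta=t/l$, and finally set all $z_j$ equal to $x$. We find that
$$
\sum_{n=0}^M\binom MnZ_n\,y^{M-n}x^n,\qquad
Z_n:=\bigl\langle\mathbf 1^{\otimes n},\bigl(\Pi_ne^{-\frac tl\sum_ih_i}\Pi_n\bigr)^l\,\mathbf 1^{\otimes n}\bigr\rangle,\qquad\mathbf 1:=\sum_je_j,
$$
is Lorentzian for every $M$. By (b), $Z_{n-1}Z_{n+1}\le Z_n^2$. Letting $l\to\infty$ gives the same inequality for $Z_n(t):=\langle\Pi_n\mathbf 1^{\otimes n},e^{-tH_n}\Pi_n\mathbf 1^{\otimes n}\rangle$. Since $H_n$ has a ground state with non-negative entries, $-t^{-1}\log Z_n(t)\to E_n$ as $t\to\infty$.
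\end{proof}

The second lemma will show that adding a $k$-th particle does not lower the energy.

\begin{lemma}[The $k$-particle integral]\label{lem:integral}
Let $s>s_c$. There is a positive measure $\nu$ on $[1,\infty)$ with
\begin{equation}\label{eq:nu}
\int\frac{d\nu(E)}{E+w}=\frac{\alpha}{(1+w)^\alpha-1}-\frac1w\qquad(w>0),
\end{equation}
and $f(t):=\int e^{-tE}d\nu(E)$ satisfies
$
I:=\int_0^\infty e^t\bigl[(1+f(t))^k-1\bigr]dt\le1/\zeta .
$
\end{lemma}

\begin{proof}
The right side of \eqref{eq:nu} is holomorphic and bounded on $\C\setminus(-\infty,-1]$ and vanishes at infinity. Cauchy's formula gives \eqref{eq:nu} on this domain, with
$$
d\nu(E)=\frac{\alpha\sin\pi\alpha}{\pi}\,\frac{(E-1)^\alpha\,dE}{|(E-1)^\alpha e^{i\pi\alpha}-1|^2}.
$$
Letting $w\downarrow-1$ we obtain $\int_0^\infty e^tf\,dt=\theta$.

\smallskip\noindent{\bf Step 1: Comparison.}
Define $\phi>0$ by $\phi(1+\phi)=\alpha$. Since $1/2<\alpha<1$, we have $1/3<\phi<1$. Put $\beta:=2/\phi$ and $g(t):=(1-e^{-\beta t})^{-\theta}-1$. We claim that
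\begin{equation}\label{eq:laplace}
\int_0^\infty e^{-wt}f\,dt\le\int_0^\infty e^{-wt}g\,dt\qquad(w\ge0).
\end{equation}
With $x=w/\beta$, the beta integral gives $1+w\int e^{-wt}g=\Gamma(1+x)\Gamma(\alpha)/\Gamma(\alpha+x)$. As $\alpha\le2\phi$, the logarithmic derivative of this function of $x$ is
$$
\sum_{n\ge0}\frac{\theta}{(x+n+\alpha)(x+n+1)}\ge\sum_{n\ge0}\frac{\theta}{(x+n+\phi)(x+n+1+\phi)}=\frac\theta{x+\phi}.
$$
Thus $1+w\int e^{-wt}g\ge(1+w/2)^\theta$. On the other hand, by \eqref{eq:nu} and Jensen's inequality,
$$
1+w\int_0^\infty e^{-wt}f\,dt=\Bigl(\frac1w\int_0^w(1+y)^{-\theta}dy\Bigr)^{-1}\le(1+w/2)^\theta .
$$
This proves \eqref{eq:laplace}. If $i+l\ge1$, then $e^tf^ig^l$ is the Laplace transform of a positive measure on $[0,\infty)$. Hence \eqref{eq:laplace} allows us to replace $f$ by $g$ one factor at a time, and $\int e^tf^j\le\int e^tg^j$ for all integers $j\ge2$.

\smallskip\noindent{\bf Step 2: Evaluation.}
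Let $b:=k\theta<1$ and write $(1+g)^k-1-kg=\sum_{n\ge2}c_ne^{-n\beta t}$, where $c_n\ge0$. By Step~1,
$$
I\le b+\sum_{n\ge2}\frac{c_n}{n\beta-1}\le b+\frac1{\beta-1/2}\sum_{n\ge2}\frac{c_n}n .
$$
From $\int_0^1((1-y)^{-b}-1)\,dy/y=\sum_{n\ge1}b/(n(n-b))$ and the same formula for $\theta$ we get
$$
\sum_{n\ge2}\frac{c_n}n=\sum_{n\ge1}\frac{b(b-\theta)}{n(n-b)(n-\theta)}\le\frac{br}{\alpha}\sum_{n\ge1}\frac1{n^3},\qquad r:=\frac{b-\theta}{1-b}=\frac1\eps .
$$
Now $\sum n^{-3}<11/9$, while $\alpha(\beta-\frac12)=(1+\phi)(2-\frac\phi2)\ge22/9$. Therefore $I\le b(1+r/2)$. Finally $\theta\le b/2$ implies $b\le2r/(1+2r)$, so that
$$
I\le\frac{r(2+r)}{1+2r}\le\max\{1,r\}=\frac1\zeta.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
We may assume that $K$ is the optimal one-body constant and, after multiplying $\tau$ by a number, that $K=\theta\alpha^a$. By scaling,
\begin{equation}\label{eq:D}
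\inf\{\tau[u]+z\|u\|^2:u\in\cS,\ u(0)=1\}=\inf_{y>0}(Ky^{-a}+zy)=z^\alpha\qquad(z>0).
\end{equation}
Put $c:=1-\zeta$ and $\mu:=1-c^\alpha$. It suffices to prove
\begin{equation}\label{eq:linear}
\tau[\Psi]-\mu\varrho_\Psi(0)\ge-q\zeta .
\end{equation}
Indeed, dilating $\Psi$ then gives $\tau[\Psi]\ge\mu\varrho_\Psi(0)y^a-q\zeta y^{1+a}$ for all $y\ge0$, and we take $y=\alpha\mu\varrho_\Psi(0)/(q\zeta)$.

\smallskip\noindent{\bf Step 1: Finitely many sites.}
Let $X_m$ be the span of the first $m+1$ Hermite functions, ordered by degree, and let $p_m$ be the orthogonal projection onto it. Set
$\pi_mu:=p_mu+(u-p_mu)(0)\,e^{-|x|^2/2}$.
Then $(\pi_mu)(0)=u(0)$, so $\pi_m^{\otimes N}$ preserves the vanishing condition. Since Hermite expansions converge in $\cS$, we have $\pi_m^{\otimes N}\Psi\to\Psi$ in $\cS$. We may therefore assume that $\Psi\in X_m^{\otimes N}$ for all large $m$.

Let $\ell\in X_m$ represent evaluation at $0$, and put $e_0:=\ell/\|\ell\|$. The vanishing condition says that $\Psi$ lies in the range of the projection $\Pi_N$ of Lemma~\ref{lem:convex}. Let $e_1,\dots,e_m$ be an orthonormal basis of $X_m\cap e_0^\perp$ diagonalizing $\tau$ there, with eigenvalues $t_j\ge0$. Choosing the phases suitably and completing squares, we can write
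$$
\tau[u]=t_0|u(0)|^2+\sum_{j\ge1}t_j|u_j-w_ju(0)|^2,\qquad u_j:=\langle e_j,u\rangle,\quad t_0,w_j\ge0 .
$$
The infimum \eqref{eq:D} restricted to $X_m$ is thus
$$
D_m(z)=t_0+\frac z{\|\ell\|^2}+\sum_{j\ge1}\frac{w_j^2t_jz}{t_j+z}=\int_{[0,\infty]}\frac{z(1+E)}{z+E}\,d\sigma_m(E),
$$
where $\sigma_m$ is a positive measure with atoms at $0$, at $\infty$ and at the $t_j$, $j\ge1$. We have $D_m(z)\downarrow z^\alpha$. By the uniqueness of such Stieltjes representations, $\sigma_m$ converges weakly on $[0,\infty]$ to $\pi^{-1}\sin(\pi\alpha)E^{\alpha-1}(1+E)^{-1}dE$.

\smallskip\noindent{\bf Step 2: Decoupling low energies.}
Let $\chi(E):=(1-c/E)_+^\alpha$ if $c>0$, and $\chi:=1$ if $c=0$. In both cases $\chi$ is continuous on $[0,\infty]$. Define $h$ on $X_m$ by
$$
\langle u,hu\rangle:=\chi(0)t_0|u(0)|^2+\sum_{j\ge1}t_j\bigl|u_j-\chi(t_j)^{1/2}w_ju(0)\bigr|^2-\mu|u(0)|^2 .
$$
Lemma~\ref{lem:convex} applies to $h$; let $E_n$ be the corresponding energies. Let $Te_0:=e_0$ and $Te_j:=\chi(t_j)^{1/2}e_j$ for $j\ge1$. Then $\tau[u]-\mu|u(0)|^2\ge\langle Tu,hTu\rangle$. The map $Ju:=(Tu,(1-T^2)^{1/2}u)$ is an isometry into $X_m\oplus X_m$, with $Je_0=(e_0,0)$. Decompose $J^{\otimes N}\Psi$ according to the set of particles lying in the first summand. In each component at most $q$ of these particles occupy $e_0$. Hence
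\begin{equation}\label{eq:minE}
\tau[\Psi]-\mu\varrho_\Psi(0)\ge\min_{0\le n\le N}E_n .
\end{equation}

\smallskip\noindent{\bf Step 3: The one-body operator.}
The Schur complement formula gives $\langle\ell,(h+z)^{-1}\ell\rangle=(\widetilde D_m(z)-\mu)^{-1}$, where, as $m\to\infty$,
$$
\widetilde D_m(z):=\int\frac{z(1+E)}{z+E}\chi(E)\,d\sigma_m(E)\longrightarrow\frac{\sin\pi\alpha}\pi\int_c^\infty\frac{z(E-c)^\alpha}{E(z+E)}\,dE=(z+c)^\alpha-c^\alpha .
$$
Since $\chi\ge1/2$ on $[2,\infty]$ and the masses of the $\sigma_m$ are bounded, we also have $\widetilde D_m(z)\ge z^\alpha/2-C$ uniformly in $m$.

The functions $\widetilde D_m$ are increasing and concave. So for large $m$ there is $\lambda_m>0$ with $\widetilde D_m(\lambda_m)=\mu$, and $\lambda_m\to\zeta$, $\widetilde D_m'(\lambda_m)\to\alpha$. As $h\ge0$ on $e_0^\perp$, the number $-\lambda_m$ is the only negative eigenvalue of $h$, and it is simple. Its normalized eigenvector $\varphi$ satisfies $r_m:=|\varphi(0)|^2=1/\widetilde D_m'(\lambda_m)$. By the spectral theorem,
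$$
f_m(t):=r_m^{-1}\langle\ell,e^{-t(h+\lambda_m)}\ell\rangle-1=\int_{[\lambda_m,\infty)}e^{-tE}d\nu_m(E)
$$
with $\nu_m\ge0$, and
$$
\int\frac{d\nu_m(E)}{E+w}=\frac{\widetilde D_m'(\lambda_m)}{\widetilde D_m(\lambda_m+w)-\mu}-\frac1w
$$
converges to \eqref{eq:nu}. As in Step~1, $(1+E)^{-1}\nu_m\to(1+E)^{-1}\nu$ weakly on $[0,\infty]$, and so $f_m\to f$ pointwise. Using $e^{-tE}\le(1+tE)^{-1}$ and the lower bound on $\widetilde D_m$, we get $f_m(t)\le Ct^{-\theta}$ for small $t$. Consequently $f_m(t)\le C(1+t^{-\theta})e^{-\lambda_mt}$ for all $t>0$. Fix $0<y<\zeta$. Since $k\theta<1$, dominated convergence and Lemma~\ref{lem:integral} show that for large $m$ we have $y<\lambda_m$ and
\begin{equation}\label{eq:Im}
I_m:=\int_0^\infty e^{yt}\bigl[(1+f_m)^k-1\bigr]dt\le\frac1y .
\end{equation}

\smallskip\noindent{\bf Step 4: The $k$-th particle.}
Let $H:=\sum_{i=1}^k(h_i+\lambda_m)-y$. This operator equals $-y$ on $\varphi^{\otimes k}$ and is positive on the orthogonal complement. The component $L$ of $\ell^{\otimes k}$ in that complement satisfies $\langle L,H^{-1}L\rangle=r_m^kI_m$. If $\Phi=b\varphi^{\otimes k}+\Phi'$, with $\Phi'\perp\varphi^{\otimes k}$, is orthogonal to $\ell^{\otimes k}$, then
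$$
|b|^2r_m^k=|\langle L,\Phi'\rangle|^2\le r_m^kI_m\langle\Phi',H\Phi'\rangle .
$$
By \eqref{eq:Im}, $\langle\Phi,H\Phi\rangle\ge0$. Thus $E_k\ge-k\lambda_m+y$. Since $E_n=-n\lambda_m$ for $n\le q$, Lemma~\ref{lem:convex} yields
$$
E_n\ge-q\lambda_m-n(\lambda_m-y)\qquad\text{for all }n.
$$
Insert this in \eqref{eq:minE}, and let first $m\to\infty$ and then $y\uparrow\zeta$. This proves \eqref{eq:linear}.
\end{proof}

\section{A weak Pauli principle at large order}\label{sec:large}

The pointwise bound loses a factor of order $a$ when $a$ is large. The loss comes from the cross term between low and high momenta. For fermions such terms can be bounded in Hilbert--Schmidt norm using $\gamma\le1$, as in \cite{FLLS}. The two lemmas below take the place of $\gamma\le1$. In this section $C$ depends only on $k$, and $\gamma$ is the one-body density matrix of an admissible $\Psi$, with $\Tr\gamma=N$.

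For each $x\in\R^d$ the functions $\varphi_{j,x}:=\1(j\le\st<j+1)\delta_x$, $j\in\N_0$, are orthonormal, and $\int|\varphi_{j,x}\rangle\langle\varphi_{j,x}|\,dx=\1(j\le\st<j+1)$. Write $\varphi_x:=\varphi_{0,x}$ and
$$
n_x:=\sum_{i=1}^N|\varphi_x\rangle\langle\varphi_x|_i,\qquad
\eta(x):=\langle\Psi,|n_x-q|\Psi\rangle,\qquad\eta_+(x):=\langle\Psi,(n_x-q)_+\Psi\rangle .
$$

\begin{lemma}[Cost of overfilling a mode]\label{lem:over}
$\int_{\R^d}\eta_+\le C\Tr[\gamma\,\st^{k+1}\1(\st\ge1)]$.
\end{lemma}

\begin{proof}
Fix $x$, and let $G:=\sum_jj^{k+1}|\varphi_{j,x}\rangle\langle\varphi_{j,x}|$. Decompose $\Psi=\sum_B\Psi_B$, where in $\Psi_B$ the particles in $B\subset\{1,\dots,N\}$ lie in the closed span of the $\varphi_{j,x}$ and the others lie in its orthogonal complement. Let $A\subset B$ with $|A|=k$, and expand $\Psi_B$ in the variables of $A$ with respect to the $\varphi_{j,x}$. The vector-valued coefficients $c_{\mathbf j}$, $\mathbf j\in\N_0^k$, sum to zero, because $\sum_j\langle\varphi_{j,x},u\rangle=u(x)$ and $\Psi$ vanishes on $\triangle_k$. Since $\sum_{\mathbf j\ne0}(j_1^{k+1}+\dots+j_k^{k+1})^{-1}<\infty$, the Cauchy--Schwarz inequality applied to $c_0=-\sum_{\mathbf j\neq0}c_{\mathbf j}$ gives
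$$
\|\Psi_B\|^2\le C\sum_{i\in A}\langle\Psi_B,G_i\Psi_B\rangle .
$$
Averaging over $A$, we get $|B|\,\|\Psi_B\|^2\le C\sum_i\langle\Psi_B,G_i\Psi_B\rangle$ whenever $|B|\ge k$. The operators $n_x$ and $G_i$ respect the decomposition, and $n_x\le|B|$ on the component $B$. Thus $\eta_+(x)\le C\Tr\gamma G$, and it remains to integrate over $x$.
\end{proof}

\begin{lemma}[A filled mode is almost an eigenvector]\label{lem:eigen}
For all $x\in\R^d$ and $e\in L^2(\R^d)$,
$$
|\langle e,(\gamma-q)\varphi_x\rangle|^2\le C\eta(x)\langle e,(1+\gamma)e\rangle .
$$
\end{lemma}

\begin{proof}
We drop $x$ from the notation. Let $\Psi_q:=\1(n=q)\Psi$ and $\Psi':=\Psi-\Psi_q$. As $n$ is integer-valued,
$$
\|\Psi'\|^2\le\min\{1,\eta\},\qquad\langle\Psi',n\Psi'\rangle\le k\eta .
$$
Write $e=\langle\varphi,e\rangle\varphi+f$ with $f\perp\varphi$, and let $S_e:=\sum_i|\varphi\rangle\langle e|_i$. Then $\langle e,\gamma\varphi\rangle=\langle\Psi,S_e\Psi\rangle$ and $S_e=\langle e,\varphi\rangle n+S_f$, where $S_f$ raises $n$ by one. Hence
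\begin{equation}\label{eq:three}
\langle e,(\gamma-q)\varphi\rangle=\langle\Psi',S_e\Psi\rangle-q\langle e,\varphi\rangle\|\Psi'\|^2+\langle S_f^*\Psi_q,\Psi'\rangle .
\end{equation}
The squared moduli of the first two terms are at most $\langle\Psi',n\Psi'\rangle\langle e,\gamma e\rangle$ and $q^2\eta\|e\|^2$. For the third we use
$$
S_fS_f^*=\|f\|^2n+\sum_{i\ne j}|\varphi\otimes f\rangle\langle f\otimes\varphi|_{ij}
\le\|f\|^2n+\sum_{i\ne j}|\varphi\otimes f\rangle\langle\varphi\otimes f|_{ij}
=n\Bigl(\|f\|^2+\sum_j|f\rangle\langle f|_j\Bigr).
$$
The two factors on the right commute, and $\langle\varphi,\gamma\varphi\rangle\le q+\eta$. Therefore
$$
\|S_f^*\Psi_q\|^2\le q\langle f,(1+\gamma)f\rangle\le q\bigl(\|e\|^2+2\langle e,\gamma e\rangle+2(q+\eta)\|e\|^2\bigr).
$$
Multiplying by $\|\Psi'\|^2\le\min\{1,\eta\}$ bounds the last term of \eqref{eq:three}.
\end{proof}

\begin{proposition}[Uniform bound at large order]\label{prop:large}
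If $a\ge2k+2$, then $K_k\ge c_kq^{-a}\Kcl$.
\end{proposition}

\begin{proof}
Let $P:=\1(\st<1)$, $P^\perp:=1-P$ and $\Omega:=\{\varrho_\Psi>q+1/a\}$, which is a bounded set. Put
$$
W:=\Tr[\gamma\,\st^{a/2}P^\perp],\qquad X:=\frac{|\Omega|}a+\int_\Omega\eta .
$$
We claim that $X\le CW$. Let $B:=\st^{-a/2}P^\perp$, $A:=P\1_\Omega B\1_\Omega P\ge0$ and $Y:=\Tr\gamma A$. We split $\int_\Omega\varrho_\Psi=\Tr\gamma\1_\Omega$ into blocks, which satisfy
$$
\Tr\gamma P\1_\Omega P=\int_\Omega(q-\eta+2\eta_+),\qquad
\Tr\gamma P^\perp\1_\Omega P^\perp\le W,\qquad
|\Tr\gamma P\1_\Omega P^\perp|\le\sqrt{WY}.
$$
By the definition of $\Omega$ and Lemma~\ref{lem:over},
\begin{equation}\label{eq:X}
X\le CW+2\sqrt{WY}.
\end{equation}

To estimate $Y$, note first that $\Tr A\le|\Omega|\int_1^\infty t^{-a/2}dt\le3X$. With $e_x:=P\1_\Omega B\delta_x$ we have
$$
A=\int_\Omega|\varphi_x\rangle\langle e_x|\,dx,\qquad\int_{\R^d}|e_x\rangle\langle e_x|\,dx=P\1_\Omega B^2\1_\Omega P\le A .
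$$
Lemma~\ref{lem:eigen} now gives
$$
Y-q\Tr A=\int_\Omega\langle e_x,(\gamma-q)\varphi_x\rangle\,dx\le C\sqrt{X(\Tr A+Y)} .
$$
Hence $Y\le CX$, and \eqref{eq:X} proves the claim.

In particular $|\Omega|\le CaW$. Applied to the dilates of $\Psi$, this reads
$$
t\,\bigl|\{\varrho_\Psi>(q+1/a)t\}\bigr|\le Ca\Tr\bigl[\gamma\,(\st/t)^{a/2}\1(\st\ge t)\bigr]\qquad(t>0).
$$
Multiplying by $t^{a-1}$ and integrating, we obtain
$\theta(q+1/a)^{-1-a}\int\varrho_\Psi^{1+a}\le2C\kappa^{-a}\cE[\Psi]$.
Since $(q+1/a)^{1+a}\le4q^{1+a}$, the proposition follows.
\end{proof}

\section{The critical order}\label{sec:critical}

We now fix $d$ and $k$ and let $s\downarrow s_c$, assuming $s\le s_c+1/4$. In this limit the vanishing condition acts like a $k$-body contact interaction of strength
$$
g:=\eps/v .
$$
Constants in this section are independent of $s$. We fix an integer $M\ge s_c+1$.

\subsection{Lower bound}

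We localize to cubes in the manner of \cite{LS,LNP,LLN}, but with a local energy that does not degenerate as $s\downarrow s_c$. Let $\Delta_hu:=u(\cdot+h)-u$, and for a cube $Q$ let
$$
[u]_{s,Q}^2:=b_s\iint_{x,\,x+Mh\in Q}\frac{|\Delta_h^Mu(x)|^2}{|h|^{d+2s}}\,dx\,dh .
$$
Here $b_s>0$ is chosen so that $[u]_{s,\R^d}^2=\langle u,(-\Delta)^su\rangle$; it is continuous in $s\in(0,M)$. Let $\cE_Q[\Psi]$ be the corresponding many-body form. Then $\cE\ge\sum_Q\cE_Q$ for disjoint cubes.

Let $Q$ now be the unit cube. By \cite[Theorem~1.118]{Tri}, $\|u\|+[u]_{s_c,Q}$ is an equivalent norm on the space $H^{s_c}(Q)$ of restrictions from $H^{s_c}(\R^d)$. The seminorm vanishes exactly on the polynomials of degree $<M$. If $\Pi$ denotes the orthogonal projection onto these in $L^2(Q)$, compactness of the embedding into $L^2(Q)$ gives
\begin{equation}\label{eq:poincare}
\|u-\Pi u\|_{H^{s_c}(Q)}\le C[u]_{s_c,Q}\le C[u]_{s,Q}.
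\end{equation}
For $\Phi$ on $Q^n$, let $\cQ[\Phi]$ be the sum over $i$ of $[\,\cdot\,]_{s,Q}^2$ applied in $x_i$ and integrated over $Q^{n-1}$. Finally, set
$$
F(y):=\frac{(y-C_0)_+^k}{k!},\qquad C_0:=q\sup_{x\in Q}\Pi(x,x).
$$

\begin{lemma}[Effective interaction]\label{lem:gamma}
Fix $n\ge1$, and let $s\downarrow s_c$ along a sequence. Let $\Phi_s\in C^\infty(\overline Q^n)$ be normalized, vanish on $\triangle_k$ and satisfy $\cQ[\Phi_s]\le Cg$. Then along a subsequence $\varrho_{\Phi_s}$ converges in $L^1(Q)$ to some $\varrho$, and
$$
\liminf g^{-1}\cQ[\Phi_s]\ge\int_QF(\varrho).
$$
\end{lemma}

\begin{proof}
Write $\Phi_s=P_s+W$ with $P_s:=\Pi^{\otimes n}\Phi_s$. Then $\cQ[W]=\cQ[\Phi_s]$. By \eqref{eq:poincare}, $\|W\|^2\le Cg$, and the same bound holds for the squared $H^{s_c}(Q)$-norm of $W$ in any one variable, integrated over the others. Along a subsequence $P_s$ converges to a normalized polynomial $P$, and $\varrho_{\Phi_s}\to\varrho:=\varrho_P$ in $L^1$.

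For $A\subset\{1,\dots,n\}$ with $|A|=k$, let $\triangle_A\subset Q^n$ be the set where the particles in $A$ coincide. We parametrize it by their common position and the remaining variables. Take $\chi_A\in C_c^\infty(Q^n;[0,1])$ with pairwise disjoint supports, and put $U_A:=\chi_AW$. Then $U_A=-\chi_AP_s$ on $\triangle_A$.

For small $\delta>0$ let $\cE^\delta$ be the part of $\cE$ coming from $|h|<\delta$. In each variable,
$$
\Delta_h^M(\chi_AW)=\chi_A\Delta_h^MW+\sum_{j=1}^M\binom Mj(\Delta_h^j\chi_A)\,(\Delta_h^{M-j}W)(\cdot+jh).
$$
The sum has $L^2$-norm at most $C|h|^{s_c+1}\sqrt g$, because $j+\min\{M-j,s_c\}\ge s_c+1$. Since $\sum_A\chi_A^2\le1$, the triangle inequality gives
\begin{equation}\label{eq:IMS}
\sum_A\bigl(\cE^\delta[U_A]+\delta\|U_A\|^2\bigr)\le\cQ[\Phi_s]+C\sqrt\delta\,g ,
\end{equation}
with $C$ independent of $\delta$.

The one-body symbol of $\cE^\delta$ is at least $(|p|^{2s}-C_\delta)_+$. The set $\{\sum_{i=1}^k|p_i|^{2s}\le E\}$ is convex and symmetric. By Brunn's theorem, its largest section by a plane $\sum_ip_i=\mathrm{const}$ is the central one, which has measure $(2\pi)^{dq}v_sE^{s_c/s}$ in the coordinates $p_1,\dots,p_q$. Applying the Cauchy--Schwarz inequality on each such plane in Fourier space, we obtain
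$$
\int_{\triangle_A}|U_A|^2\le v_s\int_0^\infty\frac{d(E^{s_c/s})}{\delta+(E-kC_\delta)_+}\ \bigl(\cE^\delta[U_A]+\delta\|U_A\|^2\bigr).
$$
For fixed $\delta$ the prefactor is $v_s/\eps+O(1)=(1+o(1))/g$. We insert this in \eqref{eq:IMS}, and let $s\downarrow s_c$ and then $\delta\downarrow0$. Each $\triangle_A$ meets the others in a null set, so we may next let $\chi_A\to1$ almost everywhere on $\triangle_A$. The result is
$$
\liminf g^{-1}\cQ[\Phi_s]\ge\sum_A\int_{\triangle_A}|P|^2=\int_Q\Pi(x,x)^k\Bigl\langle P,\binom{m_x}kP\Bigr\rangle dx ,
$$
where $m_x$ counts the particles in the mode $\Pi(\cdot,x)/\Pi(x,x)^{1/2}$. We have $\varrho(x)=\Pi(x,x)\langle P,m_xP\rangle$ and $k!\binom mk\ge(m-q)_+^k$ for $m\in\N_0$. Jensen's inequality completes the proof.
\end{proof}

\begin{lemma}[Local inequality with the sharp coefficient]\label{lem:local}
For $0<\eta<1$ there is $C_\eta$ with the following property. Given $\Lambda\ge1$, for all $s$ close enough to $s_c$, all admissible $\Psi$ and all cubes $Q$ with $|Q|^a\int_Q\varrho_\Psi^{1+a}\le\Lambda$,
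$$
\cE_Q[\Psi]\ge\frac g{k!}\Bigl((1-\eta)\int_Q\varrho_\Psi^{1+a}-\frac{C_\eta}{|Q|^a}\Bigr).
$$
\end{lemma}

\begin{proof}
By scaling, let $Q$ be the unit cube. We may assume $g\Lambda\le1$ and $\cE_Q[\Psi]\le1$. The embedding $H^{s_c}(Q)\subset L^{2k+2}(Q)$ and Minkowski's inequality give
$\|\varrho_\Psi\|_{L^{k+1}(Q)}\le C(\cE_Q[\Psi]+\int_Q\varrho_\Psi)\le C\Lambda$.
As $1+a\le k+1/2$, there is $B=B(\Lambda)>C_0$ such that
\begin{equation}\label{eq:tail}
\int_{Q\cap\{\varrho_\Psi>B\}}\varrho_\Psi^{1+a}\le1 .
\end{equation}
Let $F_B$ equal $F$ on $[0,B]$ and be affine with slope $F'(B)$ on $[B,\infty)$. We claim that, for $s$ close to $s_c$,
\begin{equation}\label{eq:FB}
g^{-1}\cQ[\Phi]\ge\int_QF_B(\varrho_\Phi)-1
\end{equation}
for all $n$ and all normalized $\Phi\in C^\infty(\overline Q^n)$ vanishing on $\triangle_k$.

The right side of \eqref{eq:FB} is at most $nF'(B)$ and is continuous in $L^1$. So for each fixed $n$ the claim follows from Lemma~\ref{lem:gamma} by contradiction. To treat all large $n$ at once, choose $m$ with $F(m)>mF'(B)$. By Lemma~\ref{lem:gamma} and Jensen's inequality, $\cQ[\Phi]\ge gmF'(B)$ for $m$ particles if $s$ is close to $s_c$. Averaging over subsets of $m$ particles gives $\cQ[\Phi]\ge gnF'(B)$ for every $n\ge m$. This proves \eqref{eq:FB}.

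Now condition $\Psi$ on the set of particles outside $Q$ and on their positions. Then $\cE_Q[\Psi]$ and $\varrho_\Psi|_Q$ become averages of $\cQ[\Phi]$ and $\varrho_\Phi$ over such functions $\Phi$. Since $F_B$ is convex, $g^{-1}\cE_Q[\Psi]\ge\int_QF_B(\varrho_\Psi)-1$. Finally, $k!F(y)\ge(1-\eta)y^k-C_\eta$ for all $y\ge0$, and $y^k\ge y^{1+a}-1$ on $[0,B]$ if $s$ is close to $s_c$. Together with \eqref{eq:tail} this proves the lemma.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:general}(iii)]
Call a cube heavy if $|Q|^a\int_Q\varrho_\Psi^{1+a}>\Lambda$. Start from a heavy cube containing $\supp\varrho_\Psi$, and keep dividing heavy cubes into $2^d$ equal parts. The process stops because $\varrho_\Psi$ is bounded. The minimal heavy cubes $Q'$ in this construction are disjoint, and every divided cube contains one of them. Summing a geometric series over the ancestors of each $Q'$, we find that the final cubes $Q$ satisfy
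$$
\sum_Q|Q|^{-a}\le2^{d(1+a)+1}\sum_{Q'}|Q'|^{-a}\le\frac C\Lambda\int\varrho_\Psi^{1+a}.
$$
Lemma~\ref{lem:local} therefore gives $\liminf k!K_k/g\ge1-\eta-CC_\eta/\Lambda$. Let $\Lambda\to\infty$ and then $\eta\to0$.
\end{proof}

\subsection{Upper bound}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:general}(iii)]
Put $D:=dq$ and $\beta:=2s-D=D\eps$, and fix $\eta>0$. Let $N:=\lceil\beta^{-2}\rceil$ and $b:=e^{-1/\sqrt\beta}$. As $\beta\downarrow0$ we have $b^\beta\to1$, while $b$ tends to zero faster than any power of $1/N$. Let $d\mu(r):=\beta b^{-\beta}r^{\beta-1}dr$, a probability measure on $(0,b)$.

\smallskip\noindent{\bf Step 1: The correlation function.}
For $\phi\in\cS(\R^D)$ define $w:=\int\phi(\cdot/r)\,d\mu(r)$ and $m_\phi(e):=\int_0^\infty\widehat\phi(ye)y^{D-1}dy$ for $e\in\Sph^{D-1}$. In polar coordinates,
\begin{align*}
\int_{\R^D}\omega_s|\widehat w|^2&=\beta b^{-\beta}\int_{\Sph^{D-1}}\omega_s(e)\int_0^\infty\Bigl|\int_0^L\widehat\phi(ye)y^{D+\beta-1}dy\Bigr|^2\frac{\beta\,dL}{L^{1+\beta}}\,de\\
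&=\beta\Bigl(\int_{\Sph^{D-1}}\omega_{s_c}|m_\phi|^2+o(1)\Bigr).
\end{align*}
Moreover $\int m_\phi=(2\pi)^{D/2}\phi(0)$ and $\int_{\Sph^{D-1}}\omega_{s_c}^{-1}=(2\pi)^DDv$. Taking $\widehat\phi$ to be a product of a radial and an angular function, we can make $m_\phi$ uniformly close to a multiple of $1/\omega_{s_c}$. After approximating in $\cS$ and normalizing, we obtain a fixed $\phi\in C_c^\infty(\R^D)$ with $\phi(0)=1$ such that, for small $\beta$,
\begin{equation}\label{eq:w}
\int\omega_s|\widehat w|^2\le(1+\eta)\frac\beta{Dv}=(1+\eta)g .
\end{equation}

\smallskip\noindent{\bf Step 2: The trial state.}
Fix $\chi\in C_c^\infty(\R^D;[0,1])$ equal to $1$ on $\supp\phi$, and a real normalized $u\in C_c^\infty((0,1)^d)$ with $\int u^{2k}\le1+\eta$. For $A=\{i_1<\dots<i_k\}$ let $y_A:=(x_{i_1}-x_{i_k},\dots,x_{i_q}-x_{i_k})$. Define
$$
\Psi_r:=u^{\otimes N}\Bigl(1-\sum_A\phi(y_A/r)\Bigr)\prod_{A\ne A'}\bigl(1-\chi(y_A/r)\chi(y_{A'}/r)\bigr),\qquad\Psi:=\int\Psi_r\,d\mu(r).
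$$
If $y_A=0$, then either $\phi(y_{A'}/r)=0$ for all $A'\ne A$ and the first bracket vanishes, or else the product vanishes. Thus $\Psi_r=0$ on $\triangle_k$.

Say that a family $G_r$ has order $\sigma$ if $\|\partial_{x_i}^\nu G_r\|\le CN^Cr^{\sigma-|\nu|}$ for all $i$ and $|\nu|\le M$. By H\"older's inequality in Fourier space, $\|G_r\|+\cE[G_r]^{1/2}\le CN^Cr^{\sigma-s}$. This norm of $\int G_r\,d\mu$ is then at most $CN^C$ if $\sigma=D/2$, and at most $CN^Cb^{1/4}$ if $\sigma\ge(D+1)/2$. We call quantities of the latter size negligible. The families $\Psi_r$ and $u^{\otimes N}\phi(y_A/r)$ have order $D/2$. In particular, $\Psi\in\cH_k^{s,N}$.

For $A\ne A'$, the set in $(0,1)^{dN}$ where $\chi(y_A/r)\chi(y_{A'}/r)\ne0$ has measure $O(r^{D+d})$, and it is defined by at most $2k$ variables. Omitting the product in $\Psi_r$ thus causes an error of order $(D+d)/2$, and
$$
\Psi=u^{\otimes N}-\sum_AW_A+\text{negligible},\qquad W_A:=u^{\otimes N}w(y_A).
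$$
As $\|W_A\|\le C\|w\|\le Cb^{D/2}$, it follows that $\|\Psi\|\to1$.

\smallskip\noindent{\bf Step 3: The energy.}
Let $P_j:=|u\rangle\langle u|_j$. If $j\in A$, then $\int u(x_j)^2\phi(y_A/r)\,dx_j$ has derivatives of size $O(r^{d-|\nu|})$. It vanishes unless the other particles of $A$ are within $Cr$ of each other, a set of measure $O(r^{D-d})$. Hence $P_j(u^{\otimes N}\phi(y_A/r))$ has order $(D+d)/2$, and $P_jW_A$ is negligible. Given $A\ne A'$ and $i$, some $j\ne i$ belongs to exactly one of the two sets, say to $A$. Then
$$
\langle W_A,(-\Delta_{x_i})^sW_{A'}\rangle=\langle P_jW_A,(-\Delta_{x_i})^sW_{A'}\rangle
$$
is negligible, and therefore $\cE[\sum_AW_A]=\sum_A\cE[W_A]+o(1)$.

In $W_A$ we may replace $\prod_{i\in A}u(x_i)$ by $u(x_{i_k})^k$, since the error has order $D/2+1$. The Fourier transform in the variables of $A$ then becomes $\widehat{u^k}(p_1+\dots+p_k)\,\widehat w(p_1,\dots,p_q)$. Using
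$|p_k|^{2s}\le(1+\eta)|p_1+\dots+p_q|^{2s}+C_\eta|p_1+\dots+p_k|^{2s}$
and \eqref{eq:w}, we get $\cE[W_A]\le(1+\eta)^3g+\text{negligible}$. Since $\cE[u^{\otimes N}]\le CN=o(N^kg)$, we conclude that
$$
\cE[\Psi]\le\bigl((1+\eta)^3+o(1)\bigr)\frac{N^kg}{k!}.
$$
The density of $\Psi/\|\Psi\|$ is supported in the unit cube, so the integral of its power $1+a$ is at least $N^{1+a}\ge N^k$. Thus $\limsup k!K_k/g\le(1+\eta)^3$ for every $\eta>0$.
\end{proof}

\begin{proof}[Conclusion of Theorem~\ref{thm:general}]
Only (ii) remains. For $a\ge2k+2$ the lower bound is Proposition~\ref{prop:large}. For $a<2k+2$ it follows from (i), because $K_*\ge(2/\pi)^{2k+2}\Kcl$ by Appendix~\ref{app:R} and $\xi\ge(1-s_c/s)/4$.

If $\Phi\in C_c^\infty$ is anti-symmetric and normalized, then $\Phi^{\otimes q}$ vanishes on $\triangle_k$ by the pigeonhole principle. It has energy $q\cE[\Phi]$ and density $q\varrho_\Phi$. Hence $K_k\le q^{-a}\KF\le q^{-a}\Kcl$. The remaining upper bound follows from (iii) for $s$ near $s_c$, and from the bound just proved for all other $s$.
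\end{proof}

\appendix

\section{Monotonicity of $R$}\label{app:R}

Let $G:=\alpha^2(\log R)'$ on $0<\theta<1$. Differentiating \eqref{eq:Kstar} gives
$$
G=\alpha+\frac\alpha\theta-\pi\alpha^2\cot\pi\theta-2\alpha\log(2\sin\pi\theta)+\log\theta-2\int_0^\theta\log(2\sin\pi y)\,dy .
$$
Thus $G(1-)=0$, and with $y=\alpha\theta\in(0,1/4]$,
$$
\theta^2G'=\Bigl(\frac{\pi y}{\sin\pi\theta}\Bigr)^2-(1-y).
$$
Euler's product gives $\sin\pi\theta=\pi y\prod_{n\ge1}\bigl(1+\frac y{n(n+1)}\bigr)\ge\pi y(1+y)$, and $(1+y)^2(1-y)>1$. So $G'<0$ and $G>0$, which shows that $R$ is increasing. In particular $R(\theta)\le R(1/2)=\pi/2$ whenever $2s\ge d$.

\section{The bi-Laplacian on the line}\label{app:1D}

Girardeau's argument \cite{Gir} extends to one further order.

\begin{proposition}[Equality with the fermionic constant]
$K_2(1,2)=\KF(1,2)$.
\end{proposition}

\begin{proof}
Let $\Psi$ be admissible. For each ordering $\sigma$ of the $N$ coordinates, let $\Phi_\sigma$ be the anti-symmetric function that equals $\Psi/\sqrt{N!}$ on the corresponding sector. On $\{x_i=x_j\}$ we have $\Psi=0$, and hence $\partial_i\Psi=-\partial_j\Psi$. So for distinct values of the other variables, $\Phi_\sigma$ is $C^1$ and piecewise smooth in $x_i$. Therefore $\Phi_\sigma\in H^2(\R^N)$, and
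$$
\sum_\sigma\|\Phi_\sigma\|^2=1,\qquad\sum_\sigma\cE[\Phi_\sigma]=\cE[\Psi],\qquad\sum_\sigma\varrho_{\Phi_\sigma}=\varrho_\Psi .
$$
The fermionic inequality for the normalized $\Phi_\sigma$ and the convexity of $\varrho\mapsto\int\varrho^5$ give $K_2\ge\KF$. The opposite inequality always holds.
\end{proof}

\end{document}
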